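# Sharp normal approximation for edge-length statistics of random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum of the $\beta$-th powers of the edge lengths, $\beta>-d/2$, in a random geometric graph on $n$ i.i.d. points in $\mathbb R^d$ with radius $r_n\to0$. For every square integrable density, asymptotic normality holds if and only if $n^2r_n^d\to\infty$, and we give upper and lower bounds for the Kolmogorov distance. Under uniformity the bounds match throughout the range of the central limit theorem of Ebner, Nestmann and Schulte. For $\beta\ne0$ the integrability exponent $2$ cannot be lowered. For $\beta=0$ no density is needed, and a Berry–Esseen bound with optimal exponents holds uniformly over all distributions. The main tool is a two-sided bound of Lindeberg type for second-order $U$-statistics.

*Key words and phrases:* random geometric graph; Gilbert graph; $U$-statistics; Berry–Esseen bound; Stein's method; test of uniformity.

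## 1 Introduction

Departures of a point pattern from uniformity show in the number and the lengths of its short interpoint distances. Let $X_1,\dots,X_n$ be i.i.d. random vectors in $\mathbb R^d$, $d\ge1$, and let $r_n\to0$ be positive radii. Joining points at distance at most $r_n$ gives a random geometric graph, whose edge lengths are summarised by
$$L_n(\beta):=\sum_{i<j}\mathbf 1\{\|X_i-X_j\|\le r_n\}\,\|X_i-X_j\|^\beta,\qquad \beta>-d/2 .$$
We put $0^0:=1$, so that $L_n(0)$ is the number of edges.

Ebner, Nestmann and Schulte [8] used these statistics to test the hypothesis $H_0$ that $X_1$ is uniformly distributed on a given measurable set $W$ of volume one. Their main result [8, Theorem 2.4] gives asymptotic normality of $L_n(\beta)$ if $X_1$ has a density $f\in L^3(W)$ and $n^2r_n^d\to\infty$. Under $H_0$ it also requires
$$nr_n^{d+1}\to0\qquad\text{and}\qquad \operatorname{Vol}(\{x\in W:d(x,\partial W)\le r\})=O(r)\ \text{ as } r\to0. \tag{1.1}$$
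It gives no rate of convergence. We improve this theorem in three respects.

* **Assumptions.** With the exact variance as normalisation, $f\in L^2(\mathbb R^d)$ suffices, (1.1) is not needed, and $n^2r_n^d\to\infty$ is necessary as well as sufficient. For each $\beta\neq0$ the result fails for some density lying in all $L^q$, $1\le q<2$.
* **Rates.** We bound the Kolmogorov distance for all $\beta>-d/2$. Under $H_0$ and (1.1) we find its exact order, which changes at $\beta=-d/3$.
* **Edge counts.** For $\beta=0$ we allow arbitrary distributions, including singular ones, and obtain a bound whose constant depends only on $d$.

The proof in [8] rests on a criterion of Jammalamadaka and Janson [10, Theorem 2.1] for $U$-statistics with bounded kernels. That paper also treats $L_n(0)$ and notes boundary effects in the uniform case. Our Theorem B.1 is a quantitative form of their criterion, with a Lindeberg condition in place of boundedness and with a converse. For $\beta\ge0$, our qualitative sufficiency statements could also be obtained by inserting the estimates of Appendix A into their criterion.

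Wasserstein bounds for subgraph counts of i.i.d. samples are due to Döbler and Peccati [7] and Döbler [6], and Kolmogorov bounds for $U$-statistics can be found in [13, 14]. These bounds involve fourth moments, which $L_n(\beta)$ does not have for $\beta\le-d/4$. For Poisson input, Azmoodeh and Peccati [2] studied optimal rates for edge counts, and Reitzner, Schulte and Thäle [15] gave Kolmogorov bounds for $\beta>-d/4$. Trauthwein [17, 18] reached $-d/2<\beta\le-d/4$ and left open whether the rates produced by her method are optimal. Corollary 2.5 improves the rates in this whole range.

Section 2 contains the results on $L_n(\beta)$, Section 3 their consequences for testing, and Section 4 some open questions. The proofs are in Appendix A. They use the general bound for $U$-statistics established in Appendix B.

## 2 Asymptotic properties of $L_n(\beta)$

Let $Z\sim N(0,1)$. For a random variable $Y$ with finite variance put
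$$d_K(Y):=\sup_z|\mathbb P(Y\le z)-\mathbb P(Z\le z)|,\qquad \Delta(Y):=d_K\Big(\frac{Y-\mathbb EY}{\sqrt{\operatorname{Var}Y}}\Big),$$
with $\Delta(Y):=1$ if $Y$ is constant. Thus $\Delta(L_n(\beta))\to0$ means that the standardised statistic converges in distribution to $Z$.

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d$, $\beta$ and $f$. We write $\sim$ if the ratio of two sequences tends to one, and $\asymp$ if it eventually lies between two such constants. Let $\kappa_d$ be the volume of the unit ball $B^d(0,1)$, and set
$$\varphi(u):=\mathbf 1\{\|u\|\le1\}\|u\|^\beta\quad(\varphi(0):=1),\qquad m_n:=n^2r_n^d,\qquad v_n:=r_n^{-2\beta}\operatorname{Var}L_n(\beta),$$
$$b_1:=\frac{d\kappa_d}{2(2\beta+d)},\qquad b_2:=\int_0^1\Big(\int\varphi(u)\mathbf 1\{u_1>t\}\,du\Big)^2dt .$$
We begin with the variance. The perimeter of $W$ in the sense of [1] is denoted by $\operatorname{Per}(W)$.

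**Theorem 2.1.** *Let $\beta>-d/2$.*

*(a) For every density $f\in L^2(\mathbb R^d)$, $\ \liminf_{n\to\infty} v_n/m_n\ge b_1\int f^2$.*

*(b) If $f=\mathbf 1_W$ and $\operatorname{Per}(W)<\infty$, then*
$$\operatorname{Var}L_n(\beta)\sim b_1n^2r_n^{2\beta+d}+b_2\operatorname{Per}(W)\,n^3r_n^{2\beta+2d+1}. \tag{2.1}$$

The second condition in (1.1) gives $\operatorname{Vol}(W\setminus(W+y))=O(\|y\|)$, and hence finite perimeter. The first condition says that the boundary term in (2.1) is negligible. Such a term also occurs for uniform densities on proper subsets of $W$. The case "$f\not\equiv\mathbf 1_W$" in [8, Theorems 2.3 and 2.4] should therefore be read as "$f$ is not constant on $\{f>0\}$".

Our rates are expressed through
$$\varrho(v):=\begin{cases}v^{-1/2},&\beta>-d/3,\\ v^{-1/2}\log v,&\beta=-d/3,\\ v^{1+d/(2\beta)},&-d/2<\beta<-d/3,\end{cases}\qquad \omega_f(r):=\sup_x\Big(\int_{B^d(x,r)}f^2\Big)^{1/2}.$$
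For $f\in L^2(\mathbb R^d)$ we have $\omega_f(r)\to0$ as $r\to0$. For $f\in L^q(\mathbb R^d)$ with $2<q\le\infty$, Hölder's inequality gives $\omega_f(r)\le Cr^{d/2-d/q}$. The following theorem is the main result.

**Theorem 2.2.** *Let $\beta>-d/2$ and let $f\in L^2(\mathbb R^d)$ be a density.*

*(a) $\Delta(L_n(\beta))\to0$ if and only if $m_n\to\infty$.*

*(b) Suppose that $m_n\to\infty$. Put $\ell_n:=(m_n/v_n)\varrho(v_n)$ and $e_n:=(m_n/v_n)^{1/2}\omega_f(r_n)$. For all large $n$,*
$$c\,\ell_n-Ce_n\le\Delta(L_n(\beta))\le C(\ell_n+e_n).$$
*In particular, $\Delta(L_n(\beta))\le C(\varrho(m_n)+\omega_f(r_n))$.*

*(c) If $f=\mathbf 1_W$, $\operatorname{Per}(W)<\infty$, $m_n\to\infty$ and $nr_n^{d+1}\to0$, then*
$$\Delta(L_n(\beta))\asymp\varrho(n^2r_n^d)+r_n^{d/2}.$$

Part (a) and the variance asymptotics recover [8, Theorem 2.4]. If $f$ is bounded and $nr_n^d\to0$, then $v_n\asymp m_n$ and $e_n=o(\ell_n)$. In that case (b) gives the exact order $\varrho(m_n)$ without any assumption of uniformity.

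The next theorem shows that square integrability is the right condition when $\beta\neq0$.

**Theorem 2.3.** *Let $\beta>-d/2$, $\beta\ne0$, and $r_n=(n^{-2}\log n)^{1/d}$. There is a density on $[0,1]^d$ that lies in $L^q$ for all $q\in[1,2)$ and for which no centring and scaling makes $L_n(\beta)$ converge in distribution to $Z$.*

For the number of edges there is no such obstruction.

**Theorem 2.4.** *Let $X_1$ have an arbitrary distribution $\mu$ on $\mathbb R^d$, and put $p_n:=\mathbb P(\|X_1-X_2\|\le r_n)$.*

*(a) There is a constant $C_d$, depending only on $d$, such that for all $\mu$, $n\ge2$ and $r_n>0$,*
$$\Delta(L_n(0))\le C_d\big((n^2p_n)^{-1/6}+p_n^{1/2}\big).$$

*(b) Neither of the exponents $1/6$ and $1/2$ in (a) can be increased.*

*(c) For fixed $\mu$ and $r_n\to0$, we have $\Delta(L_n(0))\to0$ if and only if $\mathbb EL_n(0)\to\infty$ and $\mu$ is not the uniform distribution on a finite set.*

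Our bounds also pass to Poisson input.

**Corollary 2.5.** *Parts (a) and (b) of Theorem 2.2 remain true if, in the definitions of $L_n(\beta)$ and $v_n$, the sample is replaced by a Poisson process with intensity function $nf$. For $f=\mathbf 1_W$ and $m_n\to\infty$ one then has $\Delta(L_n(\beta))\le C\varrho(\min\{n,m_n\})$ for large $n$. This is the exact order if $nr_n^d\to0$.*

For $-d/2<\beta\le-d/4$, the rates stated in [17, 18] are $\min\{n,m_n\}^{-s}$ for any $s<1-2|\beta|/d$. Corollary 2.5 gives $s=\min\{1/2,\ d/(2|\beta|)-1\}$, with a logarithmic factor at $\beta=-d/3$.

## 3 Tests of uniformity

Let $\mathbb E_0$ and $\operatorname{Var}_0$ refer to $H_0$, and define
$$T_n(\beta):=\frac{(L_n(\beta)-\mathbb E_0L_n(\beta))^2}{\operatorname{Var}_0L_n(\beta)} .$$
The statistic $T_{e,n}(\beta)$ of [8] has the same numerator and the denominator $b_1n^2r_n^{2\beta+d}$.

**Theorem 3.1.** *Let $W$ be any measurable set of volume one, $\beta>-d/2$ and $m_n\to\infty$.*

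*(a) Under $H_0$ and for large $n$, $\ \sup_x|\mathbb P(T_n(\beta)\le x)-\mathbb P(Z^2\le x)|\le C(\varrho(m_n)+r_n^{d/2})$.*

*(b) Under every fixed density $f\not\equiv\mathbf 1_W$ on $W$, $T_n(\beta)\to\infty$ in probability.*

*(c) If $\operatorname{Per}(W)<\infty$, then $T_{e,n}(\beta)$ converges in distribution to $Z^2$ under $H_0$ if and only if $nr_n^{d+1}\to0$.*

The restriction on the radii in [8] is thus necessary for $T_{e,n}(\beta)$. It disappears if one divides by the exact variance or by the right-hand side of (2.1). For $\beta>-d/3$, the best order in Theorem 2.2(c) is $n^{-1/2}$. It is attained when $nr_n^d$ is constant, which is the choice made for $T_{e,n}(\beta)$ in the simulations of [8].

## 4 Conclusions and open problems

We have characterised asymptotic normality of $L_n(\beta)$ for square integrable densities, and of $L_n(0)$ for all distributions. We have not shown that the upper bound in Theorem 2.2(b) is sharp in every case. The open cases include non-uniform densities with $nr_n^d\to\infty$ and uniform densities with $nr_n^{d+1}\not\to0$. It would also be useful to know the local power of $T_n(\beta)$ for large radii, and whether Theorem 2.4 extends to clique counts.

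## Appendix A: Proofs

We write $r=r_n$ and use the notation of Appendix B with $h(x,y)=\varphi((x-y)/r)$. Then $U=r^{-\beta}L_n(\beta)$ and $\sigma^2=v_n$.

### A.1 Proof of Theorem 2.1

The density $y\mapsto\int f(x+y)f(x)\,dx$ of $X_1-X_2$ is continuous and equals $\int f^2$ at the origin. Hence, uniformly over measurable $\chi\ge0$ with $\chi(0)=0$,
$$\mathbb E\chi(h_{12})=(1+o(1))\,r^d\int f^2\int\chi(\varphi(u))\,du. \tag{A.1}$$
As $\int\varphi^2=2b_1$, formula (B.1) becomes
$$v_n=(1+o(1))\,b_1m_n\int f^2+n(n-1)(n-2)\operatorname{Var}g(X_1). \tag{A.2}$$
This proves (a).

For (b), write $g(x)=r^d(\int\varphi-s(x))$ with $s(x):=\int\varphi(u)\mathbf 1\{x\notin W+ru\}\,du$. The standard inequality $\operatorname{Vol}(W\setminus(W+y))\le\|y\|\operatorname{Per}(W)$ gives $\int_Ws=O(r)$. Moreover,
$$\int_Ws^2=\iint\varphi(u)\varphi(w)\big[\operatorname{Vol}(W+r\{0,u,w\})-\operatorname{Vol}(W+r\{u,w\})\big]\,du\,dw ,$$
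and the bracket lies in $[0,r\operatorname{Per}(W)]$. By [11, Theorem 1.1], there is a measure $\nu_W$ on the unit sphere, of total mass $\operatorname{Per}(W)$, such that for every finite set $Q\neq\emptyset$,
$$\lim_{r\to0}\frac{\operatorname{Vol}(W+rQ)-\operatorname{Vol}(W)}r=\int\max_{q\in Q}\langle q,e\rangle\,\nu_W(de).$$
Dominated convergence and the radial symmetry of $\varphi$ yield
$$\frac1r\int_Ws^2\to\operatorname{Per}(W)\iint\varphi(u)\varphi(w)\,(\min\{u_1,w_1\})_+\,du\,dw=b_2\operatorname{Per}(W).$$
Thus $\operatorname{Var}g(X_1)\sim b_2\operatorname{Per}(W)r^{2d+1}$, and (A.2) gives (2.1). $\square$

### A.2 Proof of Theorem 2.2

By the Cauchy–Schwarz inequality, $\sup g\le(2b_1r^d)^{1/2}\omega_f(r)$. Together with Theorem 2.1(a) and (A.1), this gives
$$\delta\le Ce_n\le C\omega_f(r)\to0,\qquad \Lambda\asymp m_n\int\min\Big\{\frac{\varphi^2}{v_n},\frac{\varphi^3}{v_n^{3/2}}\Big\}. \tag{A.3}$$

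Suppose that $m_n\to\infty$, so that $v_n\to\infty$. For $\beta>-d/3$, the function $\varphi^3$ is integrable and the integral in (A.3) has order $v_n^{-3/2}$. For $\beta\le-d/3$, put $t_0:=v_n^{1/(2\beta)}$. The integral is then $d\kappa_d$ times
$$v_n^{-1}\int_0^{t_0}t^{2\beta+d-1}dt+v_n^{-3/2}\int_{t_0}^1t^{3\beta+d-1}dt\asymp\frac{\varrho(v_n)}{v_n}.$$
In all cases $\Lambda\asymp\ell_n\le C\varrho(m_n)\to0$. Theorem B.1(a) and (b) now give part (b) and the sufficiency in part (a).

Suppose instead that $m_n$ is bounded along a subsequence. Since $\mathbb Eg(X_1)^2\le\sup g\cdot\mathbb Eh_{12}\le Cr^{3d/2}$, formula (A.2) gives $v_n\le C(m_n+m_n^{3/2})$. Along the subsequence, $v_n$ and $v_n/m_n$ are therefore bounded, so $\Lambda$ is bounded away from zero. By Theorem B.1(b) and $\delta\to0$, so is $\Delta(U)$. This completes part (a).

In part (c), the upper bound follows from (b). For the lower bound we apply Theorem B.1(c). Here $v_n\sim b_1m_n$, so $\alpha\to0$ by (A.2), and $\Lambda\asymp\varrho(m_n)$. Since $\sup_x\mathbb Eh(x,X_1)^2\le2b_1r^d$, we can take $M=3$ for large $n$. Furthermore,
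$$\mathbb Eh_{12}h_{23}h_{31}=r^{2d}\iint\varphi(u)\varphi(w)\varphi(u-w)\operatorname{Vol}\big(W\cap(W+ru)\cap(W+rw)\big)\,du\,dw .$$
The volume tends to one, so Fatou's lemma gives $\tau\ge cr^{d/2}$. We also have $\delta\le Cr^{d/2}$ and $n^{-1/2}\le r^{d/2}+m_n^{-1/2}$. Hence $\eta\to0$ and $\eta\le C(\Lambda+\tau)$. Theorem B.1(c) gives $\Lambda+\tau\le C\Delta(U)+o(\Lambda+\tau)$, which proves the claim. $\square$

### A.3 Proof of Theorem 2.3

Take disjoint open cubes $Q_0,Q_1,\ldots\subset[0,1]^d$ with centres $x_0,x_1,\dots$. We choose integers $1=n_0<n_1<\dots$ and functions $f_j$, $j\ge1$, recursively. At stage $j$ write $n=n_j$, $r=r_{n_j}$ and $l=\log n_j$.

* If $\beta<0$, let $\varepsilon:=l^{3/\beta}$. Let $f_j$ spread mass $1/n$ uniformly on $B^d(x_j,\varepsilon r)$.
* If $\beta>0$, let $\varepsilon:=l^{-4/\beta}$ and pick $y_j$ with $\|y_j-x_j\|=r/2$. Let $f_j$ spread mass $l^3/n$ uniformly on $B^d(x_j,\varepsilon r)$ and mass $1/n$ uniformly on $B^d(y_j,\varepsilon r)$.

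Take $n_j\ge2^j$ so large that
$$\varepsilon<\tfrac18,\qquad B^d(x_j,2r)\subset Q_j,\qquad\int f_j\le\frac{2^{-j-1}}{n_{j-1}},\qquad l\ge\max\Big\{\frac1{\operatorname{Vol}(Q_0)},\sup f_1,\dots,\sup f_{j-1}\Big\}.$$
Let $f:=\sum_{j\ge0}f_j$, where $f_0$ spreads the remaining mass uniformly on $Q_0$. For $1\le q<2$, the norm $\|f_j\|_q$ is at most a constant times $n_j^{1-2/q}$ times a fixed power of $\log n_j$. These bounds are summable, so $f\in L^q$.

Consider a sample of size $n=n_j$. With probability at least $1-2^{-j}$ it avoids all $Q_i$ with $i>j$. Pairs in $Q_0\cup\dots\cup Q_{j-1}$ contribute at most $Cln^2r^{\beta+d}=Cl^2r^\beta$ to $L_n(\beta)$ in expectation. No edge leaves the support of $f_j$.

Let $P$ be Poisson distributed with mean one. If $\beta<0$, it follows that $L_n(\beta)/(l^3r^\beta)$ converges in distribution, as $j\to\infty$, to $\sum_{i<i'\le P}\|Y_i-Y_{i'}\|^\beta$. Here the $Y_i$ are uniform on the unit ball, independent of each other and of $P$.

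If $\beta>0$, pairs within one of the two small balls contribute at most $Cl^6(\varepsilon r)^\beta=Cl^2r^\beta$ in expectation. The first ball contains $l^3(1+o_{\mathbb P}(1))$ points, and the number in the second converges in distribution to $P$. Edges between the balls have length $(1+o(1))r/2$. Hence $L_n(\beta)/(l^3r^\beta)$ converges in distribution to $2^{-\beta}P$.

Both limits are non-degenerate and have an atom at zero. The convergence of types theorem rules out a Gaussian limit under any other normalisation. $\square$

### A.4 Proof of Theorem 2.4

(a) Here all constants depend only on $d$. Write $p=p_n$. We may assume $n\ge3$, $p\le1/2$ and $n^2p\ge1$, as the bound is otherwise trivial. We have $g(x)=\mu(B^d(x,r))$, and (B.1) gives
$$\sigma^2\ge c\big(n^2p+n^3\operatorname{Var}g(X_1)\big).$$
In particular, $\Lambda\le n^2p/\sigma^3\le C(n^2p)^{-1/2}$.

A ball of radius $r$ is covered by at most $C$ balls of radius $r/2$. So there is a ball $A$ of radius $r/2$ with $\sup g\le C\mu(A)$, and hence $\delta\le Cn\mu(A)/\sigma$. If $\mu(A)\le2p$, this gives $\delta\le Cp^{1/2}$.

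If $\mu(A)>2p$, we use that $g\ge\mu(A)$ on $A$ while $\mathbb Eg(X_1)=p$. Therefore $\operatorname{Var}g(X_1)\ge\mu(A)^3/4$ and $n\mu(A)\le C\sigma^{2/3}$. It follows that $\delta\le C\sigma^{-1/3}\le C(n^2p)^{-1/6}$. Theorem B.1(a) proves the bound.

(b) Let $\mu$ be uniform on $j\ge2$ points at mutual distances greater than $r$. Then $p=1/j$, and $L_n(0)$ is an increasing affine function of Pearson's statistic. That statistic has mean $j-1$ and variance $2(j-1)(1-1/n)$, so $\Delta(L_n(0))\to\Delta(\chi^2_{j-1})$ as $n\to\infty$. By the Edgeworth expansion, $\Delta(\chi^2_{j-1})\ge cj^{-1/2}$. The exponent $1/2$ is therefore optimal.

Next fix an integer $\lambda\geq1$. Put mass $\lambda/n$ at the origin, spread the rest uniformly on a distant unit cube, and let $\kappa_dn^2r_n^d=2\lambda^3$. As $n\to\infty$, we have $p\to0$ and $n^2p\to\lambda^2+2\lambda^3$. The number of edges in the cube is asymptotically Poisson with mean $\lambda^3$ [16]. Conditioning on the number of points at the origin shows that $L_n(0)$ converges in total variation to $\binom P2+P'$. Here $P$ and $P'$ are independent Poisson variables with means $\lambda$ and $\lambda^3$. The means converge as well, and by (B.1) so do the variances, with limit $2\lambda^3+\lambda^2/2$.

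Let $Y$, $Y'$ and $Y^*$ be the standardised versions of $P$, $P'$ and $\binom P2+P'$, and put $Y_0:=(Y+Y')/\sqrt2$. Expanding $\binom P2$ gives
$$Y^*=Y_0+\frac{Y^2-1}{\sqrt{8\lambda}}+O_{L^2}(\lambda^{-1}).$$
Take a Schwartz function $\chi$ with $\mathbb E\chi'''(Z)=1$. The variable $Y_0$ is a normalised sum of $\lambda$ i.i.d. terms with bounded fourth moments, and its third cumulant is asymptotic to $(8\lambda)^{-1/2}$. The Edgeworth expansion for smooth functions gives $\sqrt{8\lambda}\,(\mathbb E\chi(Y_0)-\mathbb E\chi(Z))\to1/6$ as $\lambda\to\infty$.

The central limit theorem, uniform integrability and Gaussian integration by parts give $\mathbb E(Y^2-1)\chi'(Y_0)\to1/2$. By Taylor's formula,
$$\sqrt{8\lambda}\,\big(\mathbb E\chi(Y^*)-\mathbb E\chi(Z)\big)\to\tfrac16+\tfrac12 .$$
Since $|\mathbb E\chi(Y^*)-\mathbb E\chi(Z)|\le\|\chi'\|_1d_K(Y^*)$, we obtain $d_K(Y^*)\ge c\lambda^{-1/2}$ for large $\lambda$. The exponent $1/6$ is therefore optimal.

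(c) If $\mathbb EL_n(0)$ is bounded along a subsequence, then by Markov's inequality the integer-valued variable $L_n(0)$ has an atom whose mass is bounded away from zero along it. This excludes a Gaussian limit. If $\mu$ is uniform on a finite set, then $L_n(0)$ is constant or has the chi-squared limit found in (b).

Conversely, suppose that both conditions hold. If $\mu$ has no atoms, then $p_n\to\mathbb P(X_1=X_2)=0$ and (a) applies. If $\mu$ has an atom, then $\mu(\{X_1\})$ is not almost surely constant, because $\mu$ is not uniform on a finite set. As $g(x)\to\mu(\{x\})$ for every $x$, formula (B.1) gives $\liminf\sigma^2/n^3>0$. Then $\Lambda+\delta\to0$, and Theorem B.1(a) applies. $\square$

### A.5 Proof of Corollary 2.5

Fix $n$ and take $j\geq n$ i.i.d. points. With probability $n/j$ a point is drawn from $f$. Otherwise it equals an extra state $\dagger$, and we set $h(\dagger,\cdot):=0$. As $j\to\infty$, the resulting $U$-statistic converges in total variation to its Poisson counterpart. The means and variances also converge, the latter to
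$$v_n=\tfrac12n^2\mathbb Eh_{12}^2+n^3\mathbb Eg(X_1)^2 .$$
The quantities $\Lambda$ and $\delta$ converge to their previous expressions with this value of $\sigma^2$. So Theorem B.1(a), and (b) for $\delta<1$, hold for Poisson input. The proof of Theorem 2.2(a) and (b) then applies unchanged.

For $f=\mathbf 1_W$ we have $\mathbb Eg(X_1)\geq cr^d$ and $g\le Cr^d$, so $v_n\asymp m_n(1+nr^d)$. Hence $e_n\le C\min\{n^{-1/2},r^{d/2}\}$ and $\ell_n\le C\varrho(m_n)$. If $nr^d\to0$, then $\ell_n\asymp\varrho(m_n)$ and $e_n\le Cnr^dm_n^{-1/2}=o(\ell_n)$. $\square$

### A.6 Proof of Theorem 3.1

The left-hand side in (a) is at most $2\Delta(L_n(\beta))$, so (a) follows from Theorem 2.2(b). By (2.1),
$$T_{e,n}(\beta)=(1+o(1))\big(1+b_1^{-1}b_2\operatorname{Per}(W)\,nr^{d+1}\big)T_n(\beta).$$
Since $\operatorname{Per}(W)>0$, this gives (c).

For (b) we use the thinning argument of [8]. As $\int f^2>1$, there is an $M$ such that $f_M:=\min\{f,M\}$ satisfies $\int f_M^2>1$. Retain each $X_i$ independently with probability $f_M(X_i)/f(X_i)$, and let $U'\le U$ be the sum over retained pairs. As in (A.1) and (B.1),
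$$\mathbb EU'\sim\tfrac12m_n\int\varphi\int f_M^2,\qquad\operatorname{Var}U'\le C(m_n+n^3r^{2d})=o(m_n^2).$$
In the same way, $\mathbb E_0U\sim\frac12m_n\int\varphi$ and $\operatorname{Var}_0U=o(m_n^2)$. Chebyshev's inequality completes the proof. $\square$

## Appendix B: A two-sided Berry–Esseen bound for $U$-statistics

Let $X_1,\dots,X_n$, $n\ge2$, be i.i.d. with law $\mu$ on any measurable space. Let $h$ be a real, symmetric, measurable kernel. Write $h_{ij}:=h(X_i,X_j)$ and assume $\mathbb Eh_{12}^2<\infty$. With $U:=\sum_{i<j}h_{ij}$, $g(x):=\mathbb Eh(x,X_1)$ and $N:=\binom n2$, we have
$$\sigma^2:=\operatorname{Var}U=N\operatorname{Var}h_{12}+n(n-1)(n-2)\operatorname{Var}g(X_1). \tag{B.1}$$
Assume $\sigma>0$ and define
$$\Lambda:=n^2\,\mathbb E\min\Big\{\frac{h_{12}^2}{\sigma^2},\frac{|h_{12}|^3}{\sigma^3}\Big\},\qquad\delta:=\frac n\sigma\sup_x\mathbb E|h(x,X_1)|,\qquad\alpha:=\frac{n-1}\sigma\sqrt{n\operatorname{Var}g(X_1)} .$$
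In this appendix constants are absolute, except that in part (c) they may depend on $M$.

**Theorem B.1.**

*(a) $\Delta(U)\le C(\Lambda+\delta)$.*

*(b) If $h\ge0$ and $\delta\le1$, then $\Lambda\le C(\Delta(U)+\delta)$.*

*(c) Suppose that $h\ge0$, $n\ge3$, $\eta:=\Lambda+\delta+n^{-1/2}\le1$ and $n^2\sup_x\mathbb Eh(x,X_1)^2\le M\sigma^2$. With $\tau:=n^3\sigma^{-3}\,\mathbb Eh_{12}h_{23}h_{31}$,*
$$\Lambda+\tau\le C\big(\Delta(U)+\eta(\alpha+\eta)\big).$$

For sums of independent variables, bounds of type (a) go back to Osipov [12], and reverse bounds by Stein's method to Hall and Barbour [9]. We also use Bolthausen's idea [3] of controlling the remainder in Stein's equation by the Kolmogorov distance itself. Fluctuations of conditional expectations are handled by the Efron–Stein inequality, as in [4].

We may assume $\sigma=1$ and $\delta\le1$. Put $\theta:=\mathbb Eh_{12}$, $a:=(n-1)(g-\theta)$ and $k(x,y):=h(x,y)-g(x)-g(y)+\theta$. The Hoeffding decomposition reads
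$$S:=U-\mathbb EU=\sum_ia(X_i)+\sum_{i<j}k_{ij},\qquad\mathbb Ea(X_1)=\mathbb Ek(x,X_1)=0 .$$
We have $n\mathbb Ea(X_1)^2=\alpha^2$ and $\alpha^2+N\mathbb Ek_{12}^2=1$. Moreover,
$$|a|\le2\delta,\qquad|k-h|\le3\delta/n,\qquad\sup_x\mathbb E|k(x,X_1)|\le4\delta/n,\qquad n^2\mathbb Ek_{12}^2\le4. \tag{B.2}$$

**Lemma B.2.** *Let $B(x):=\sum_{j\in J}k(x,X_j)$ for some $J\subset\{1,\dots,n\}$. For $i\notin J$ put $V:=|a(X_i)|+|B(X_i)|$. Then $\sup_x\mathbb E|B(x)|\le4\delta$ and, for $t\in\{1,\infty\}$,*
$$n\,\mathbb EV^2\min\{t,V\}\le C\big(\delta+n^2\,\mathbb Eh_{12}^2\min\{t,|h_{12}|\}\big).$$

*Proof.* The first claim follows from (B.2). For the second we may assume that the right-hand side is finite. The function $\chi(w):=w\min\{t,|w|\}$ satisfies $|\chi(w+y)-\chi(w)|\le2|y|(|w|+\min\{t,|y|\})$. Each $k_j:=k(x,X_j)$ is centred and independent of $B(x)-k_j$. Hence, for $\mu$-almost all $x$,
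$$\mathbb EB(x)\chi(B(x))=\sum_{j\in J}\mathbb Ek_j\big[\chi(B(x))-\chi(B(x)-k_j)\big]\le2n\,\mathbb Ek_1^2\big(4\delta+\min\{t,|k_1|\}\big).$$
Integrate over $x$ and multiply by $n$. The claim follows from (B.2), $|k|\le2\max\{|h|,3\delta/n\}$ and $n\mathbb E|a(X_1)|^3\le2\delta$. $\square$

For the next lemma and the proof of part (a), let $B(x):=\sum_{j<n}k(x,X_j)$. Let $\mathbb E'$ denote conditional expectation given $X_1,\dots,X_{n-1}$, and put
$$\gamma:=\delta+n^2\,\mathbb E|h_{12}|^3 .$$

**Lemma B.3.** *Let $\xi(x,w)$ be measurable, with $\xi(\cdot,0)$ bounded and*
$$|\xi(x,w)-\xi(x,w')|\le3(|a(x)|+|w|+|w'|)\,|w-w'| .$$
*Then $Y:=n\,\mathbb E'\xi(X_n,B(X_n))$ satisfies $\operatorname{Var}Y\le C\gamma^2$.*

*Proof.* Let $\tilde Y$ arise from $Y$ by replacing $X_1$ with an independent copy $\tilde X_1$. Put $w(x):=|k(x,X_1)|+|k(x,\tilde X_1)|$ and $B_1(x):=B(x)-k(x,X_1)$. Since $n\int w\,d\mu\le8\delta$, the Cauchy–Schwarz inequality gives
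$$(Y-\tilde Y)^2\le\Big(3n\int w\,(|a|+2|B_1|+w)\,d\mu\Big)^2\le72\,\delta n\int w\,(|a|+2|B_1|+w)^2\,d\mu .$$
For fixed $x$, the variable $w(x)$ is independent of $B_1(x)$, and $n\mathbb Ew(x)\le8\delta$. Therefore
$$\mathbb E(Y-\tilde Y)^2\le C\delta\big(\delta\,\mathbb Ea(X_1)^2+\delta n\,\mathbb Ek_{12}^2+n\,\mathbb E|k_{12}|^3\big)\le C\gamma^2/n .$$
By the Efron–Stein inequality and symmetry, $\operatorname{Var}Y\le\frac{n-1}2\mathbb E(Y-\tilde Y)^2$. $\square$

### Proof of Theorem B.1(a)

Steps 1 and 2 show that $d_K(S)\le C\gamma$, for which we may assume $\gamma\le1$. Step 3 removes the third moment.

*Step 1: Stein's equation.* Put
$$D:=a(X_n)+B(X_n),\quad G:=a(X_n)+\tfrac12B(X_n),\quad V:=|a(X_n)|+|B(X_n)|,\quad S':=S-D .$$
Then $S'$ is a function of $X_1,\dots,X_{n-1}$ with $\mathbb E(S')^2\le1$. Also $\mathbb E'G=0$ and $n\mathbb EGD=1$, so that $n\mathbb EV^2\ge1$. Jensen's inequality and Lemma B.2 give
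$$n^{-1/2}\le n\,\mathbb EV^3\le C\gamma. \tag{B.3}$$
Let $\varepsilon:=\max\{d_K(S),d_K(S')\}$. By (B.3) we may assume $\varepsilon\ge n^{-1/2}$. For all $z\in\mathbb R$ and $u\ge\varepsilon$,
$$\mathbb P(|S'-z|\le u)\le u+2\varepsilon\le3u. \tag{B.4}$$

Fix $z$. Let $\chi$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\varepsilon,\infty)$, and be linear in between. The bounded solution of
$$\psi'(w)-w\psi(w)=\chi(w)-\mathbb E\chi(Z)$$
satisfies $|\psi|\le2$ and $|\psi'|\le2$ [5, Lemma 2.4]. Hence $|w\psi(w)|\le3$ and
$$|(w+y)\psi(w+y)-w\psi(w)|\le6(1+|w|)\min\{1,|y|\}.$$
Define
$$\Omega:=(1+|S'|)\min\{1,V\}+\min\{1,V/\varepsilon\}\,\mathbf 1\{|S'-z|\le V+\varepsilon\}.$$
For $|y|\le V$ we then have $|\chi(S'+y)-\chi(S')|\le\Omega$ and $|\psi'(S'+y)-\psi'(S')|\le6\Omega$.

By symmetry and $\mathbb E'G=0$,
$$\mathbb ES\psi(S)=n\,\mathbb EG\psi(S)=n\,\mathbb EG\big[\psi(S'+D)-\psi(S')\big].$$
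With $Y:=n\mathbb E'GD$, this differs from $\mathbb EY\psi'(S')$ by at most $6n\mathbb EV^2\Omega$. Consequently,
$$\max\big\{|\mathbb E\chi(S)-\mathbb E\chi(Z)|,\ |\mathbb E\chi(S')-\mathbb E\chi(Z)|\big\}\le2\,\mathbb E|Y-1|+7\,\mathbb E(1+nV^2)\Omega. \tag{B.5}$$

*Step 2: the remainder.* Lemma B.3 applies to $Y$ and, for each $u>0$, to
$$Y_u:=n\,\mathbb E'V^2\min\{1,V/u\},\qquad Y_u':=n\,\mathbb E'(V-u/2)_+^2 .$$
All these variables therefore have variance at most $C\gamma^2$. As $\mathbb EY=1$, we get $\mathbb E|Y-1|\le C\gamma$. By (B.3), $\mathbb EY_u\le C\gamma/u$.

If $2\varepsilon<|S'-z|\le V+\varepsilon$, then $|S'-z|\le2V$. If in addition $V<1$, there is a number $u=2^l\varepsilon$, $l\in\{0,1,\dots\}$, with $2u<|S'-z|\le4u$. It satisfies $u<V<1$, so $V^2\le4(V-u/2)_+^2$. With sums running over all $u=2^l\varepsilon<1$, we obtain
$$n\mathbb EV^2\Omega\le\mathbb E(1+|S'|)Y_1+\mathbb EY_\varepsilon\mathbf 1\{|S'-z|\le2\varepsilon\}+n\mathbb EV^3+4\sum_u\mathbb EY_u'\mathbf 1\{|S'-z|\le4u\}.$$
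The first term is at most $2(\mathbb EY_1^2)^{1/2}\le C\gamma$, and the third is bounded by (B.3). For the other two we use (B.4) and the inequality
$$\mathbb EX\mathbf 1_A\le\mathbb EX\,\mathbb P(A)+\big(\mathbb P(A)\operatorname{Var}X\big)^{1/2},$$
valid for any square integrable $X$ and any event $A$. It bounds the second term by $C\gamma$. It bounds the sum by
$$12\sum_uu\,\mathbb EY_u'+C\gamma\sum_u\sqrt u\ \le\ 12n\,\mathbb E\Big[V^2\sum_{u<2V}u\Big]+C\gamma\ \le\ 48n\,\mathbb EV^3+C\gamma\ \le\ C\gamma .$$
Thus $n\mathbb EV^2\Omega\le C\gamma$.

On $\{V>n^{-1/2}\}$ we have $\Omega\le nV^2\Omega$. On the complement $V\le n^{-1/2}\le\varepsilon$. Hence
$$\mathbb E\Omega\le C\gamma+n^{-1/2}\big(2+\varepsilon^{-1}\mathbb P(|S'-z|\le2\varepsilon)\big)\le C\gamma .$$
So the right-hand side of (B.5) is at most $C\gamma$ for every $z$. Passing from $\chi$ to indicators of half-lines costs at most $\varepsilon/\sqrt{2\pi}$. This gives $\varepsilon\le C\gamma+\varepsilon/2$, and therefore $d_K(S)\le\varepsilon\le C\gamma$.

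*Step 3: truncation.* We may assume $\Lambda\le1/10$. Put $h':=h\mathbf 1\{|h|\le1\}$ and $h'':=h-h'$, and define $U'$ and $g'$ from $h'$. Then
$$n^2\,\mathbb P(h_{12}''\ne0)\le n^2\,\mathbb E|h_{12}''|\le n^2\,\mathbb E(h_{12}'')^2\le\Lambda .$$
Hence $\mathbb P(U\ne U')\le\Lambda$ and $|\mathbb EU-\mathbb EU'|\le\Lambda$. Since $|g|,|g'|\le\delta/n$, we also have
$$|\operatorname{Var}h_{12}-\operatorname{Var}h_{12}'|\le\mathbb E(h_{12}'')^2+\frac{2\delta}n\mathbb E|h_{12}''|,\qquad|\operatorname{Var}g(X_1)-\operatorname{Var}g'(X_1)|\le\frac{4\delta}n\mathbb E|h_{12}''| .$$
By (B.1), $|\operatorname{Var}U'-1|\le5\Lambda\le1/2$. Steps 1 and 2, applied to the kernel $h'/\sqrt{\operatorname{Var}U'}$, give $\Delta(U')\le C(\Lambda+\delta)$. Finally,
$$\Delta(U)\le\mathbb P(U\ne U')+\Delta(U')+C|\mathbb EU-\mathbb EU'|+C|\operatorname{Var}U'-1|\le C(\Lambda+\delta).\qquad\square$$

### Proof of Theorem B.1(b) and (c)

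We expand $\mathbb ES\psi(S)$ for the single function $\psi(w):=-\sqrt2(1+w)e^{-w^2/2}$. Put
$$F(y):=\mathbb E\psi(Z+y)=-(1+y/2)e^{-y^2/4},$$
$$\Gamma(y):=y\big(F(y)-F(0)-yF'(0)\big)=y(1+y/2)(1-e^{-y^2/4}).$$
Then $F''(0)=1/2$ and $|\Gamma'(y)|\le C|y|$. For $y\ge0$ we have $\Gamma(y)\ge c\min\{y^2,y^3\}$. With $h\ge0$ and (B.2), this gives
$$N\,\mathbb E\Gamma(k_{12})\ge N\,\mathbb E\Gamma(h_{12})-C\delta^2\ge c\Lambda-C\delta^2. \tag{B.6}$$

Keep $D$ and $S'$ as before. From now on let
$$B(x):=\sum_{j\ge3}k(x,X_j),\qquad A:=a+B,\qquad A_i:=A(X_i),\qquad R:=S-A_1-A_2-k_{12}.$$
Then $R$ is a function of $X_3,\dots,X_n$. Also $\sup_x\mathbb E|A(x)|\le6\delta$ and $n\mathbb EA_1^2\le2$.

The differences $S-R$ and $S-S'$ are centred given $R$ and $S'$, respectively. Their first absolute moments are at most $C\delta$, and their second moments are at most $C/n$. Put $\Delta':=\Delta(U)+\min\{\delta,1/n\}$. Taylor's formula and integration by parts give
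$$\sup_y|\mathbb E\chi(Y+y)-\mathbb E\chi(Z+y)|\le C\Delta'\qquad\text{for }Y\in\{R,S'\},\ \chi\in\{\psi',\psi''\}. \tag{B.7}$$
Integration by parts also gives $\mathbb ES\psi(S)=\mathbb EZ\psi(Z)+O(\Delta')=F'(0)+O(\Delta')$. On the other hand, $\mathbb ES\psi(S)=I_1+I_2+I_3$ with
$$I_1:=n\,\mathbb Ea(X_n)\psi(S),\qquad I_2:=N\,\mathbb Ek_{12}[\psi(S)-\psi(S-k_{12})],\qquad I_3:=N\,\mathbb Ek_{12}\psi(R+A_1+A_2).$$
Let $K$ be the integral operator on $L^2(\mu)$ with kernel $k$. By (B.2) and the Schur test, $\|K\|\le4\delta/n$.

*The term $I_1$.* Put $\zeta:=n^2\,\mathbb E|a(X_1)|k_{12}^2$ and expand $\psi(S'+D)$ to first order. The term of order zero vanishes. The remainder is at most $Cn\mathbb E|a(X_n)|D^2\le C(\alpha\delta+\zeta)$. For the first-order term, note that
$$n\,\mathbb E'a(X_n)D=\alpha^2+n\sum_{j<n}(Ka)(X_j).$$
The summands are independent and centred, so the last term has $L^2$-norm at most $4\alpha\delta$. By (B.7),
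$$I_1=\alpha^2F'(0)+O(\Delta'+\alpha\delta+\zeta).$$

*The term $I_2$.* We have $I_2=N\,\mathbb Ek_{12}^2\int_0^1\psi'(R+A_1+A_2+sk_{12})\,ds$. Put
$$H(x_1,x_2):=\sup_y\big|\mathbb E\psi'(R+A(x_1)+A(x_2)+y)-\mathbb E\psi'(R+y)\big| .$$
Conditioning on $X_1,X_2$ and using (B.7) gives
$$I_2=N\,\mathbb Ek_{12}\big(F(k_{12})-F(0)\big)+O\big(\Delta'+N\,\mathbb Ek_{12}^2H(X_1,X_2)\big).$$
Combining these expansions with $\alpha^2+N\mathbb Ek_{12}^2=1$ and (B.6), we obtain
$$c\Lambda+I_3\le C\big(\Delta'+\alpha\delta+\delta^2+\zeta+N\,\mathbb Ek_{12}^2H(X_1,X_2)\big). \tag{B.8}$$

*The term $I_3$.* The variable $k_{12}$ is orthogonal to $\psi(R)$, $\psi(R+A_1)$ and $\psi(R+A_2)$. Hence
$$I_3=N\,\mathbb Ek_{12}A_1A_2\int_0^1\!\!\int_0^1\psi''(R+sA_1+s'A_2)\,ds\,ds'. \tag{B.9}$$
Since $A_1$ does not depend on $X_2$, (B.2) gives $|I_3|\le CN\,\mathbb E|k_{12}|A_1^2\le C\delta$. We also have $\zeta\le8\delta$ and $H\le C\delta$. So (B.8) proves part (b).

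For part (c) we refine these three estimates. The additional hypothesis gives $\sup_x\mathbb Ek(x,X_1)^2\le C/n^2$. Hence $\zeta\le C\alpha n^{-1/2}$ and $\sup_x\mathbb EB(x)^2\le C/n$.

For $j\ge3$, let $R_j$ be $R$ without the terms containing $X_j$. As $\mathbb E[|R-R_j|\mid X_j]\le6\delta$,
$$|\mathbb EB(x)\psi''(R+y)|\le\sum_{j\ge3}\big|\mathbb Ek(x,X_j)[\psi''(R+y)-\psi''(R_j+y)]\big|\le C\delta^2 .$$
In $H$, remove $a(x_1)+a(x_2)$ by the Lipschitz property of $\psi'$ and expand to first order in $B(x_1)+B(x_2)$. This yields
$$H(x_1,x_2)\le C\big(|a(x_1)|+|a(x_2)|+\delta^2+1/n\big).$$
The right-hand side of (B.8) is therefore at most $C(\Delta(U)+\eta(\alpha+\eta))$.

It remains to evaluate $I_3$. By Lemma B.2 with $t=1$, replacing the double integral in (B.9) by $\psi''(R)$ causes an error of at most
$$CN\,\mathbb E|k_{12}|A_1^2\min\{1,|A_1|\}\le C\delta n\,\mathbb EA_1^2\min\{1,|A_1|\}\le C\delta\eta .$$
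The remaining expression equals $N\,\mathbb E[\langle A,KA\rangle\psi''(R)]$, with the inner product of $L^2(\mu)$. Replacing $A$ by $B$ in it costs at most
$$CN\|K\|\big(\|a\|^2+2\|a\|\,\mathbb E\|B\|\big)\le C\alpha\delta .$$

Let $q(x,y):=\langle k(x,\cdot),Kk(y,\cdot)\rangle$, which is the kernel of $K^3$, and put
$$J:=N\langle B,KB\rangle=N\sum_{j,l\ge3}q(X_j,X_l).$$
We have $\mathbb Eq(x,X_1)=0$ and $|q(x,x)|\le C\delta/n^3$. Moreover, $\mathbb Eq(X_1,X_2)^2\le\|K\|^4\,\mathbb Ek_{12}^2\le C\delta^4/n^6$. It follows that
$$|\mathbb EJ|\le C\delta,\qquad\operatorname{Var}J\le C(\delta^2/n+\delta^4)\le C\eta^4 .$$
By (B.7) and $F''(0)=1/2$,
$$I_3=\tfrac12\,\mathbb EJ+O\big(\Delta(U)+\eta(\alpha+\eta)\big).$$

Finally, $\mathbb EJ=N(n-2)\,\mathbb Ek_{12}k_{23}k_{31}$. By (B.2), replacing the three factors $k$ by $h$ one at a time changes this by $O(\delta^3)$. Since $N(n-2)\ge n^3/9$, we get $\mathbb EJ\ge\tau/9-C\delta^3$. Inserting these estimates into (B.8) proves part (c). $\square$
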